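\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\iu}{\mathbf{i}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Large Orders of the Tilted Cusp Anomalous Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Beisert-Eden-Staudacher equation defines the cusp anomalous dimension of planar $\mathcal N=4$ Yang-Mills theory and a deformation $\Gamma_a(g)$ of it, $0<a<1/2$. Dunne predicted from numerical data that the singularity of $\Gamma_a$ nearest to the origin is a branch point with exponent $2a$. We prove this for every $a$ and show that the perturbative coefficients alternate in sign at all orders. We also show that the predicted form of the corrections fails for small $a$, because a second exponent $4a$ appears.
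\end{abstract}
\maketitle

\section{Introduction}
The cusp anomalous dimension of planar $\mathcal N=4$ Yang-Mills theory is described at every value of the coupling $g$ by the integral equation of Beisert-Eden-Staudacher (BES) \cite{BES}. In the matrix form of \cite{BBKS}, its kernel is
\[
K_{ij}=2j(-1)^{j(i+1)}\int_0^\infty
\frac{J_i(2gt)J_j(2gt)}{e^t-1}\,\frac{dt}{t},\qquad i,j\ge 1.
\]
Split $K$ into four blocks according to the parities of $i$ and $j$. Throughout the paper we take $0<a<1/2$ and set $c=\cos\pi a$, $s=\sin\pi a$. The \emph{tilted cusp anomalous dimension} of Basso-Dixon-Papathanasiou \cite{BDP} is
\[
\Gamma_a(g)=4g^2\bigl[(1+K(a))^{-1}\bigr]_{11}
=4g^2\sum_{n\ge0}b_n(a)g^{2n},\qquad
K(a)=2c\begin{pmatrix}cK_{oo}&sK_{oe}\\ sK_{eo}&cK_{ee}\end{pmatrix}.
\]
Since $K_{ij}=O(g^{i+j})$, the inverse makes sense as a formal power series. The value $a=1/4$ gives the cusp anomalous dimension itself, and $a=1/3$ gives the hexagon anomalous dimension.

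This paper concerns the behaviour of $b_n(a)$ for large $n$. On the basis of 24 terms, Dunne \cite{Dunne} proposed that for all $0<a<1/2$
\begin{equation}\label{eq:Dunne}
b_n(a)=\mathcal C_a\,(-16)^n\binom{n-1-2a}{n}\bigl(1+O(1/n)\bigr).
\end{equation}
In terms of $x=1+16g^2$, he describes the singular part of $\Gamma_a$ as a multiple of $x^{2a}(1+O(x))$. The entries $K_{ij}$ do not depend on $a$, so the exponent can only arise from the inversion of the infinite matrix. Our main theorem proves the leading term of \eqref{eq:Dunne} and disproves its error term.

\begin{theorem}[Theorems \ref{thm:sign}, \ref{thm:sing}, \ref{thm:second}, Corollary \ref{cor:large}]
\label{thm:main}
Let $0<a<1/2$.
\begin{enumerate}
\item We have $(-1)^nb_n(a)>0$ for every $n\ge0$.
\item The series $\Gamma_a$ has radius of convergence $1/16$ in $g^2$, and $g^2=-1/16$ is its only singularity on the circle of convergence. There are real constants $F_a$, $A_a>0$ and $B_a$ such that, for every $\sigma<a+1/2$,
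\[
\frac{\Gamma_a(g)}{4g^2}=F_a-\frac{A_a\,x^{2a}}{1+B_a\,x^{2a}}+O(|x|^{\sigma})
\]
as $x\to0$ in a sector of opening greater than $\pi$ about the positive axis. Moreover
\begin{equation}\label{eq:large}
\frac{b_n(a)}{(-16)^n}=\sum_{k\ge1,\ 2ka<\sigma}
\frac{A_a(-B_a)^{k-1}}{|\Gamma(-2ka)|}\,n^{-1-2ka}+O(n^{-1-\sigma}).
\end{equation}
\item We have $B_a\neq0$ for all sufficiently small $a>0$. For these $a$ the relative error in \eqref{eq:Dunne} has exact order $n^{-2a}$.
\end{enumerate}
\end{theorem}

At imaginary coupling the BES matrix is a sum of Laplace transforms of products of modified Bessel functions. One of its four blocks has the wrong sign, but we show that its square has nonnegative Taylor coefficients. This gives (1). The Abel-Plana formula then shows that the matrix has norm at most $\cos\pi a$ on the closed disc $|g|\le1/4$. Near $x=0$ we compare it with a Wiener-Hopf operator whose symbol $1-\cos\pi a/\cosh\pi\xi$ vanishes at $\xi=\pm\iu a$. These zeros produce the exponent. The positivity used for (1) shows that the amplitude $A_a$ is not zero.

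Much of the analytic work on $\Gamma_a$ deals with strong coupling; see \cite{BKK,BK,BBK,BBlP}. The use of Bessel kernels and Wiener-Hopf operators for the BES equation goes back to these papers. At weak coupling, the alternation of signs and the radius $1/4$ in $g$ have been accepted since \cite{BES}, on the evidence of the kernel and of the computed coefficients. We know of no proof of them in the literature, nor of the exponent $2a$. Haensch \cite{Haensch} gave numerical evidence that $\Gamma_a/g^2$ is a Stieltjes function of $g^2$, and pointed out the difficulty of controlling the inverse matrix at complex coupling. We do not prove the Stieltjes property. We do obtain two of its consequences: statement (1), and the positivity at large order of the Hankel determinants of any fixed size (Corollary \ref{cor:Hankel}).

The constant $B_a$ is proportional to a reflection coefficient for an operator on a half-line. We prove (3) by continuing this coefficient from $a$ to $-a$, as one does with Jost functions in one-dimensional scattering theory.

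\section{Preliminaries}

\subsection{The BES Matrix at Imaginary Coupling}
Let $\ell^2=\ell^2_o\oplus\ell^2_e$ be the space of square summable sequences $v=(v_j)_{j\ge1}$, decomposed by the parity of $j$. Set $\unit=(1,0,0,\dots)$, and let $R$ be $+1$ on $\ell^2_o$ and $-1$ on $\ell^2_e$. On $\ell^2$ and on $L^2$-spaces, $(\cdot,\cdot)$ denotes the \emph{bilinear} pairing and the superscript $\mathsf T$ denotes the transpose. We write $f\otimes f'$ for the operator $h\mapsto(f',h)f$.

For $v\in\ell^2$ set
\[
U_v(t)=\sum_{j\ge1}v_j\sqrt{2j}\,I_j(t/2),\qquad
d\mu(t)=\frac{dt}{t(e^t-1)}.
\]
Parseval's identity for $\partial_\theta e^{(t/2)\cos\theta}$ gives $|U_v(t)|\le\frac12|t|e^{|\Re t|/2}\|v\|$. Hence
\[
(v,M(z)v')=\int_0^\infty U_v(zt)U_{v'}(zt)\,d\mu(t)
\]
defines a holomorphic family of bounded operators on the strip $|\Re z|<1$. Every entry $M_{ij}(z)$ has nonnegative Taylor coefficients.

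Put $g=\iu z/4$, so that $x=1-z^2$. For $D=\diag((-\iu)^{j-1}j^{-1/2})$, the relation $J_j(\iu t)=\iu^jI_j(t)$ gives $(D^{-1}KD)_{ij}=(-1)^{ij+i+j}M_{ij}$. Therefore
\begin{equation}\label{eq:F}
F(z):=\frac{\Gamma_a(g)}{4g^2}=\bigl(\unit,(1-T(z))^{-1}\unit\bigr),\qquad
T=2c\begin{pmatrix}cM_{oo}&sM_{oe}\\ sM_{eo}&-cM_{ee}\end{pmatrix}.
\end{equation}
The series $F$ is even because $T(-z)=RT(z)R$. We write $F=\sum_n\beta_nz^{2n}$, so that $\beta_n=b_n(a)/(-16)^n$.

Introduce the real symmetric orthogonal matrices
\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\mathsf O=\begin{pmatrix}\cos\frac{\pi a}2&\sin\frac{\pi a}2\\
\sin\frac{\pi a}2&-\cos\frac{\pi a}2\end{pmatrix},\quad
\Omega=\mathsf OJ\mathsf O=\begin{pmatrix}c&s\\ s&-c\end{pmatrix},
\]
and the $\C^2$-valued function $\cU_v=\sqrt2\,\mathsf O\,(U_{v_o},U_{v_e})^{\mathsf T}$. Then
\begin{equation}\label{eq:form}
(v,T(z)v')=c\int_0^\infty\cU_v(zt)^{\mathsf T}J\,\cU_{v'}(zt)\,d\mu(t).
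\end{equation}

\subsection{Bessel Kernels}
Let $C_o(t,t')$ and $C_e(t,t')$ be the sums of $2jI_j(t/2)I_j(t'/2)$ over odd and even $j\ge1$ respectively. Set $C=C_o+C_e$ and $S=C_o-C_e$. The recurrence $2jI_j(y)=y(I_{j-1}(y)-I_{j+1}(y))$ makes these sums telescope, and we get the classical formulas
\begin{align}\label{eq:CD}
\begin{split}
C(t,t')&=\frac{tt'}{2(t+t')}\bigl(I_1(t/2)I_0(t'/2)+I_0(t/2)I_1(t'/2)\bigr),\\
S(t,t')&=\frac{tt'}{2(t-t')}\bigl(I_1(t/2)I_0(t'/2)-I_0(t/2)I_1(t'/2)\bigr).
\end{split}
\end{align}

\begin{lemma}\label{lem:S}
For $t,t'>0$, the entire function $z\mapsto S(zt,zt')$ has nonnegative Taylor coefficients. In particular $0\le C_e(t,t')\le C_o(t,t')$.
\end{lemma}
\begin{proof}
From $I_j(y)=\frac{y}{\pi j}\int_0^\pi e^{y\cos\theta}\sin\theta\sin j\theta\,d\theta$ we obtain
\[
S(zt,zt')=\frac{z^2tt'}{2\pi^2}\int_0^\pi\!\!\int_0^\pi
e^{z(t\cos\theta+t'\cos\theta')/2}\sin\theta\sin\theta'\,
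G(\theta,\theta')\,d\theta\,d\theta',
\]
where, with convergence in $L^2$,
\[
G(\theta,\theta')=\sum_{j\ge1}(-1)^{j+1}\frac{\sin j\theta\sin j\theta'}{j}
=\frac14\log\frac{\cos^2\frac{\theta-\theta'}2}{\cos^2\frac{\theta+\theta'}2}.
\]
The numerator exceeds the denominator by $\sin\theta\sin\theta'$, so $G\ge0$. The weight $\sin\theta\sin\theta'\,G$ is invariant under $(\theta,\theta')\mapsto(\pi-\theta,\pi-\theta')$. We may therefore replace the exponential by $\cosh(z(t\cos\theta+t'\cos\theta')/2)$, whose Taylor coefficients are nonnegative.
\end{proof}

\section{Positivity and Convergence}

\subsection{Alternation of Signs}
\begin{theorem}\label{thm:sign}
For every $k\ge0$, each entry of $T(z)^k\unit$ has nonnegative Taylor coefficients. We have $\beta_n>0$ for all $n\ge0$.
\end{theorem}
\begin{proof}
By \eqref{eq:F},
\[
T^2=4c^2\begin{pmatrix}
c^2M_{oo}^2+s^2M_{oe}M_{eo}&cs\,(MRM)_{oe}\\
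cs\,(MRM)_{eo}&s^2M_{eo}M_{oe}+c^2M_{ee}^2\end{pmatrix}.
\]
The diagonal blocks have nonnegative Taylor coefficients. By Lemma \ref{lem:S}, so does
\begin{equation}\label{eq:MRM}
(MRM)_{ij}=2\sqrt{ij}\iint I_i(zt/2)\,S(zt,zt')\,I_j(zt'/2)\,d\mu(t)\,d\mu(t').
\end{equation}
Thus $T^2$ has nonnegative Taylor coefficients. The same holds for $\unit$ and for $T\unit$, which does not involve the block $M_{ee}$. This proves the first statement. Finally $\beta_0=1$, and for $n\ge1$ the number $\beta_n$ is at least the coefficient of $z^{2n}$ in $2c^2M_{11}$, which is positive.
\end{proof}

\subsection{A Norm Bound on the Closed Disc}
\begin{lemma}\label{lem:AP}
If $v\in\ell^2_o$ or $v\in\ell^2_e$, then $2\int_0^\infty|U_v|^2\,d\mu\le\|v\|^2$.
\end{lemma}
\begin{proof}
We may assume that $v$ is real and finitely supported. Let $v\in\ell^2_o$ and set
\[
W(y)=-\iu\,U_v(\iu y)=\sum_j(-1)^{(j-1)/2}v_j\sqrt{2j}\,J_j(y/2).
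\]
For indices of the same parity we have $\int_0^\infty J_iJ_j\,dy/y=\delta_{ij}/(2j)$ \cite[\S13.41]{Watson}. Hence $\int_0^\infty W^2\,dy/y=\|v\|^2$. The function $f(y)=W(2\pi y)^2/y$ is entire and odd, and $f(y)=O(|y|^{-2}e^{2\pi|\Im y|})$ at infinity. This bound allows us to apply the Abel-Plana formula \cite[Chapter 8]{Olver}
\[
\sum_{n\ge1}f(n)=\int_0^\infty f(y)\,dy
+\iu\int_0^\infty\frac{f(\iu y)-f(-\iu y)}{e^{2\pi y}-1}\,dy.
\]
The left-hand side is nonnegative and the right-hand side is $\|v\|^2-2\int U_v^2\,d\mu$.

The squared norm of $v\mapsto U_v\in L^2(d\mu)$ on $\ell^2_o$ (resp.\ $\ell^2_e$) is the norm of the integral operator on $L^2(d\mu)$ with kernel $C_o$ (resp.\ $C_e$). The even case therefore follows from $0\le C_e\le C_o$.
\end{proof}

\begin{proposition}\label{prop:norm}
For $|z|\le1$, formula \eqref{eq:form} defines an operator with $\|T(z)\|\le c$. The function $F$ is holomorphic in a neighbourhood of $\{|z|\le1\}\setminus\{\pm1\}$. The vector $(1-T(1))^{-1}\unit$ has nonnegative entries.
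\end{proposition}
\begin{proof}
Each $I_j$ has nonnegative Taylor coefficients, so $|U_v(zt)|\le U_{|v|}(t)$ for $|z|\le1$ and $t>0$. Lemma \ref{lem:AP} gives $\int|\cU_v(zt)|^2\,d\mu\le\|v\|^2$, and the norm bound follows from \eqref{eq:form}. The second statement holds because $c<1$ and $T$ is holomorphic on $|\Re z|<1$. Since $M(1)$ is bounded, \eqref{eq:MRM} remains valid at $z=1$ by Fubini's theorem. Thus $T(1)^2$ and $T(1)\unit$ have nonnegative entries, which gives the last statement.
\end{proof}

We define $F_a=F(1)$ by \eqref{eq:F}.

\section{Reduction to a Wiener-Hopf Operator}
We now work in the variable $\eta=\log|t|$. Let $\cH=L^2(\R,d\eta;\C^2)$, let $\chi$ be the indicator function of $\eta\ge0$, and let $\kappa$ be convolution with
\[
\kappa(\eta)=\frac1{2\pi\cosh(\eta/2)}.
\]
Its Fourier multiplier is $1/\cosh\pi\xi$.

\subsection{Rotation of the Contour}
For $|\arg t|\le\pi/4$ set $m(t)=e^{-t/2}(1-e^{-t})^{-1/2}$. Put $\tC=m(t)m(t')C$ and $\tS=m(t)m(t')S$. For $|\phi|\le\pi/4$ define
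\[
(\cE_\phi v)(\eta)=m(t)\,\cU_v(t),\qquad t=e^{\eta+\iu\phi}.
\]
The operator $\cE_\phi\cE_\phi^{\mathsf T}$ has the matrix kernel
\[
\cG(t,t')=\tC(t,t')\,\mathrm{Id}+\tS(t,t')\,\Omega,
\]
and $\cE_\phi\cE_\phi^*$ has the kernel $\cG(t,\overline{t'})$.

\begin{lemma}\label{lem:kernel}
For $|\arg t|,|\arg t'|\le\pi/4$, the two functions
\[
\tC(t,t')-\chi(\eta)\chi(\eta')\frac{\sqrt{tt'}}{\pi(t+t')}
\qquad\text{and}\qquad\tS(t,t')
\]
are $O(e^{-(|\eta|+|\eta'|)/2})$. The maps $\cE_\phi\colon\ell^2\to\cH$ are bounded, and $\limsup_{\phi\to0}\|\cE_\phi\|\le1$.
\end{lemma}
\begin{proof}
Set $k_j(t)=\sqrt t\,m(t)I_j(t/2)$ for $j=0,1$. Then $k_j=\pi^{-1/2}+O(1/|t|)$ for $|t|\ge1$, and $k_j=O(|t|^j)$ for $|t|\le1$. By \eqref{eq:CD},
\begin{equation}\label{eq:tC}
\tC(t,t')=\frac{\sqrt{tt'}}{2(t+t')}\bigl(k_1(t)k_0(t')+k_0(t)k_1(t')\bigr).
\end{equation}
Since $|t+t'|\ge(|t|+|t'|)/\sqrt2$, the estimate for $\tC$ follows.

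The ratio $\rho(t)=I_1(t/2)/I_0(t/2)$ is holomorphic for $\Re t>0$. It equals $1+O(1/t)$ at infinity in each closed subsector, so $\rho'(t)=O((1+|t|)^{-2})$ for $|\arg t|\le\pi/4$. The map $t\mapsto1/(1+t)$ takes this sector onto a convex lens, on which $\rho$ has bounded derivative. Therefore
\[
|\tS(t,t')|=\left|\frac{\sqrt{tt'}}{2}\,k_0(t)k_0(t')\,
\frac{\rho(t)-\rho(t')}{t-t'}\right|
=O\left(\frac{|tt'|^{1/2}}{(1+|t|)(1+|t'|)}\right),
\]
which is the estimate for $\tS$.

In particular $\cG=O(e^{-|\eta-\eta'|/2})$, so the $\cE_\phi$ are uniformly bounded. For finitely supported $v$, the function $(\cE_\phi v)(\eta)$ is holomorphic in $\eta+\iu\phi$ and is $O(e^{-|\eta|/2})$. By the three lines theorem, $\log\|\cE_\phi v\|$ is convex in $\phi$. The last statement follows because $\|\cE_0\|\le1$ by Lemma \ref{lem:AP}.
\end{proof}

Fix $\phi_0\in(0,\pi/4)$ such that $c\|\cE_\phi\|^2<1$ for $|\phi|\le\phi_0$. We use the local co-ordinate $w=1/z-1$ at $z=1$.

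\begin{proposition}\label{prop:rotate}
The operator $T(z)$ continues holomorphically to small $w$ with $|\arg w|<\pi/2+\phi_0$. Let $|\phi|\le\phi_0$ and $\zeta=we^{\iu\phi}$. Then $T(1)=c\,\cE_\phi^{\mathsf T}J\cE_\phi$, and for $\Re\zeta>0$ we have
\begin{equation}\label{eq:flat}
T(z)=c\,\cE_\phi^{\mathsf T}J\exp(-\zeta e^\eta)\,\cE_\phi+O(|w|)
\end{equation}
in operator norm.
\end{proposition}
\begin{proof}
Let $0<z\le1$, and let $v,v'$ be finitely supported. Replace $zt$ by $t$ in \eqref{eq:form}. The integrand, taken with respect to $dt$, is bounded near $0$ and is $O(|t|^{-2})$ at infinity in our sector. Rotating the contour to $\arg t=\phi$, we get
\[
T(z)=c\,\cE_\phi^{\mathsf T}J\vartheta_w\cE_\phi,\qquad
\vartheta_w(t)=\frac{e^t-1}{e^{t/z}-1}
=e^{-wt}\,\frac{1-e^{-t}}{1-e^{-(1+w)t}}.
\]
For $\Re(wt)\ge0$, the last fraction differs from $1$ by at most $|wt|/(e^{\Re t}-1)=O(|w|)$. The right-hand side is thus a holomorphic family of bounded operators on $\Re\zeta>0$, and it satisfies \eqref{eq:flat}. The continuations obtained for different $\phi$ agree for $w>0$, and hence they glue.
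\end{proof}

By the choice of $\phi_0$, the inverse $(1-T(z))^{-1}$ is uniformly bounded for small $w$ in this sector, and $F$ is holomorphic there.

\subsection{The Resolvent at the Singular Point}
Fix $|\phi|\le\phi_0$ and write $\cE=\cE_\phi$, $\cG=\cE\cE^{\mathsf T}$. Define
\[
Q=\cE(1-T(1))^{-1}\cE^{\mathsf T},\qquad u=\cE(1-T(1))^{-1}\unit.
\]
Then $Q=Q^{\mathsf T}=(1-c\cG J)^{-1}\cG$ and $(1-c\cG J)^{-1}=1+cQJ$.

We compare $Q$ with $Q_0=(1-c\kappa J)^{-1}\kappa$. This is a diagonal convolution operator with multipliers $1/(\cosh\pi\xi\mp c)$. Its kernels are
\begin{equation}\label{eq:q}
q_+(\eta)=\frac{\sinh((1-a)\eta)}{\pi s\sinh\eta}
=\frac{e^{-a|\eta|}}{\pi s}+O(e^{-|\eta|}),\qquad
q_-(\eta)=\frac{\sinh(a\eta)}{\pi s\sinh\eta}=O(e^{-|\eta|/2}).
\end{equation}
Take $\nu$ with $a<\nu<1/2$ and set
\[
\varrho=e^{-\nu|\eta|},\qquad\epsilon=(1,0)^{\mathsf T}\in\C^2,\qquad
\se=\chi e^{-a\eta}\epsilon\in\cH.
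\]
We call an operator \emph{localized} if it has the form $\varrho V\varrho$ with $V$ bounded on $\cH$.

\begin{proposition}\label{prop:Q}
There are constants $p,\gamma$ and a vector $r\in\varrho\cH$ such that $u-p\se\in\varrho\cH$ and
\begin{equation}\label{eq:Q}
Q=\chi Q_0\chi+\gamma\,\se\otimes\se+\se\otimes r+r\otimes\se+(\text{localized}).
\end{equation}
The constants $p,\gamma$ do not depend on $\nu$. They are real when $\phi=0$.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{eq:tail}
\chi Q_0\varrho=\se\otimes\frac{e^{a\eta}\varrho\,\epsilon}{\pi s}+\varrho V
\end{equation}
for a bounded $V$. Let $\eta\ge0$. The difference $e^{-a|\eta-\eta'|}-e^{-a(\eta-\eta')}$ vanishes for $\eta'\le\eta$. For $\eta'>\eta$, its product with $\varrho(\eta')$ has modulus at most $\varrho(\eta)e^{-(\nu-a)(\eta'-\eta)}$. The error terms in \eqref{eq:q}, multiplied by $\varrho(\eta')$, are $O(\varrho(\eta)e^{-(1/2-\nu)|\eta-\eta'|})$. This proves \eqref{eq:tail}.

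By Lemma \ref{lem:kernel}, $Z=\cG-\chi\kappa\chi$ is localized. So is $\chi\kappa(1-\chi)$, and hence so is $Z_1=c(Z\chi-\chi\kappa(1-\chi))J$. Put $P=\chi Q_0\chi$. From $(1-c\kappa J)Q_0=\kappa$ we find
\[
(1-c\cG J)P=\cG-Y,\qquad Y=Z+Z_1Q_0\chi.
\]
Thus $Q=P+Y+cQJY$. Transposing gives $Q=P+Y^{\mathsf T}(1+cJQ)$. Substituting the second identity in the first, we obtain
\[
Q-P=Y+cPJY+cY^{\mathsf T}(1+cJQ)JY.
\]
The right-hand side is a sum of terms $X_1VX_2$, where $V$ is localized, $X_1\in\{1,\chi Q_0\}$ and $X_2\in\{1,Q_0\chi\}$. Applying \eqref{eq:tail} and its transpose, and then symmetrizing, we get \eqref{eq:Q}.

The vector $f=\cE\unit$ is $O(e^{-|\eta|/2})$, so it lies in $\varrho\cH$. Since $u=f+cQJf$, the statement on $u$ follows from \eqref{eq:Q} and \eqref{eq:tail}.

The constant $p$ is unique because $\se\notin\varrho\cH$. Let
\begin{equation}\label{eq:hn}
h_n=e^{a\eta}\,1_{[n,n+1]}(\eta)\,\epsilon,\qquad n\ge0.
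\end{equation}
Then $(\se,h_n)=1$ and $\|\varrho h_n\|\to0$, so $\gamma=\lim_n(h_n,(Q-P)h_n)$. The last two statements follow.
\end{proof}

\begin{proposition}\label{prop:p}
For $\phi=0$ we have $p\ne0$.
\end{proposition}
\begin{proof}
The vector $v=(1-T(1))^{-1}\unit$ is nonnegative by Proposition \ref{prop:norm}. Its odd part satisfies
\[
v_o=\unit+2c^2M_{oo}(1)v_o+2csM_{oe}(1)v_e\ge\unit+2c^2M_{oo}(1)v_o
\]
entrywise. Put $y(\eta)=m(t)U_{v_o}(t)$ with $t=e^\eta$. Since $2C_o\ge C$, we obtain
\[
y(\eta)>0,\qquad y(\eta)\ge c^2\int\tC(e^\eta,e^{\eta'})\,y(\eta')\,d\eta'.
\]
By \eqref{eq:tC} there is $k>0$ with $\tC(e^\eta,e^{\eta'})\ge ke^{-(\eta-\eta')/2}$ for $\eta\ge\eta'\ge0$.

Suppose that $p=0$. The function $y$ is a linear combination of the components of $u$, so $e^{\nu|\eta|}y\in L^2$ for every $\nu<1/2$. Hence $I(\nu)=\int_0^\infty e^{\nu\eta}y\,d\eta$ is finite and positive for every $\nu<1/2$. The inequality above gives
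\[
I(\nu)\ge\frac{c^2k}{1/2-\nu}\,I(\nu),
\]
which is impossible for $\nu$ close to $1/2$.
\end{proof}

\section{The Singularity at $g^2=-1/16$}

\subsection{The Singular Expansion}
\begin{theorem}\label{thm:sing}
There are $A_a>0$ and $B_a\in\R$ such that, for every $\sigma<a+1/2$,
\[
F(z)=F_a-\frac{A_ax^{2a}}{1+B_ax^{2a}}+O(|x|^\sigma),\qquad x=1-z^2,
\]
as $z\to1$ with $|\arg x|\le\pi/2+\phi_0/2$. The constant $B_a$ is a positive multiple of the constant $\gamma$ of Proposition \ref{prop:Q} for $\phi=0$.
\end{theorem}
\begin{proof}
Choose $\nu\in(a,1/2)$ with $a+\nu\ge\sigma$. Fix $\phi\in\{0,\pm\phi_0\}$ and let $\Re\zeta>0$, where $\zeta=we^{\iu\phi}$. Using the principal square root, set
\[
\delta(\eta)=\bigl(c(1-\exp(-\zeta e^\eta))\bigr)^{1/2},\qquad
|\delta|^2\le\min(2,|\zeta|e^\eta).
\]
By \eqref{eq:flat}, $1-T(z)$ differs by $O(|w|)$ from
\[
N_\zeta=1-T(1)+(\delta\cE)^{\mathsf T}J(\delta\cE),
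\]
and $\|1-N_\zeta\|\le c\|\cE\|^2<1$. By the Woodbury identity, $J+\delta Q\delta$ has the uniformly bounded inverse $J-J\delta\cE N_\zeta^{-1}\cE^{\mathsf T}\delta J$, and
\begin{equation}\label{eq:Woodbury}
F_a-F(z)=\bigl(\delta u,(J+\delta Q\delta)^{-1}\delta u\bigr)+O(|w|).
\end{equation}

The same argument with $\kappa^{1/2}$ in place of $\cE$ shows that $D_\zeta=J+\delta Q_0\delta$ has a uniformly bounded inverse. Because $0<a<1/2$, the vector $f_\zeta=\delta e^{-a\eta}\epsilon$ lies in $\cH$ and has norm $O(|\zeta|^a)$. The function
\[
L(\zeta)=(f_\zeta,D_\zeta^{-1}f_\zeta)
\]
is holomorphic for $\Re\zeta>0$. Translation in $\eta$ gives $L(\tau\zeta)=\tau^{2a}L(\zeta)$ for $\tau>0$, so $L(\zeta)=L(1)\zeta^{2a}$. At $\zeta=1$, the first diagonal block of $D_\zeta$ is a positive definite real operator, since $1/(\cosh\pi\xi-c)>0$. Hence $L(1)>0$.

The bound on $\delta$ gives
\[
\|\delta\varrho\|_\infty=O(|\zeta|^\nu),\qquad
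\|\delta(1-\chi)\|_\infty=O(|\zeta|^{1/2}),\qquad
\|\delta\se-f_\zeta\|=O(|\zeta|^{1/2}).
\]
By Proposition \ref{prop:Q} we therefore have, in norm,
\[
\delta u=pf_\zeta+O(|\zeta|^\nu),\qquad
J+\delta Q\delta=D_\zeta+\gamma f_\zeta\otimes f_\zeta+O(|\zeta|^\nu).
\]
Inserting these in \eqref{eq:Woodbury} and inverting the rank one perturbation, we find
\begin{equation}\label{eq:Mobius}
F_a-F(z)=\frac{p^2L(1)\zeta^{2a}}{1+\gamma L(1)\zeta^{2a}}+O(|w|^{a+\nu}).
\end{equation}

For each of the three values of $\phi$, the fraction in \eqref{eq:Mobius} is a convergent power series in $w^{2a}$. The three formulas all hold for $w>0$, so these series have the same terms of order less than $a+\nu$. Hence the formula for $\phi=0$ holds in the whole sector $|\arg w|<\pi/2+\phi_0$. Since $w=x/2+O(x^2)$, the theorem follows with
\[
A_a=2^{-2a}p^2L(1),\qquad B_a=2^{-2a}\gamma L(1),
\]
where $p,\gamma$ are taken at $\phi=0$. We have $A_a>0$ by Proposition \ref{prop:p}.
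\end{proof}

\subsection{Large Order Behaviour}
We use the transfer theorem of Flajolet-Odlyzko \cite[Theorem 1]{FO}. Suppose that $H(\lambda)$ is holomorphic on
\[
\{|\lambda|<1+\varepsilon,\ \lambda\ne1,\ |\arg(1-\lambda)|<\pi/2+\varepsilon\}
\]
for some $\varepsilon>0$, and that $H=O(|1-\lambda|^\sigma)$ there as $\lambda\to1$. Then the $n$th Taylor coefficient of $H$ is $O(n^{-1-\sigma})$.

\begin{corollary}\label{cor:large}
Formula \eqref{eq:large} holds. In particular, $\Gamma_a$ has radius of convergence $1/16$ in $g^2$, and
\[
b_n(a)\sim\frac{A_a}{|\Gamma(-2a)|}\,(-16)^n\,n^{-1-2a}.
\]
\end{corollary}
\begin{proof}
By Propositions \ref{prop:norm} and \ref{prop:rotate}, $F$ is holomorphic in $\lambda=z^2$ on a domain of the above form. Expand the fraction in Theorem \ref{thm:sing} in powers of $x^{2a}$. For $0<b<1$, the coefficient of $\lambda^n$ in $-(1-\lambda)^b$ is $n^{-1-b}(1+O(1/n))/|\Gamma(-b)|$. Apply the transfer theorem to the remainder.
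\end{proof}

Write $\nabla\beta_n=\beta_n-\beta_{n+1}$. If $F$ has the Stieltjes property studied in \cite{Haensch}, then $(\beta_n)$ is a moment sequence on $[0,1]$, and all the determinants below are nonnegative.

\begin{corollary}\label{cor:Hankel}
For fixed $k\ge0$ and $l\ge1$, we have $\det(\nabla^k\beta_{n+i+j})_{0\le i,j<l}>0$ for all sufficiently large $n$.
\end{corollary}
\begin{proof}
Applying the transfer theorem to $(1-\lambda)^k(F-F_a)$, we get for every $k$
\[
\nabla^k\beta_n\sim\frac{A_a\,\Gamma(1+2a+k)}{|\Gamma(-2a)|\,\Gamma(1+2a)}\,n^{-1-2a-k}.
\]
Row and column operations turn the given determinant into $\det(\nabla^{k+i+j}\beta_n)$. This is asymptotic to a positive multiple of a power of $n$ times $\det(\Gamma(1+2a+k+i+j))$. The last determinant is positive, since its entries are the moments of $t^{2a+k}e^{-t}\,dt$.
\end{proof}

\subsection{The Second Exponent}
\begin{theorem}\label{thm:second}
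For all sufficiently small $a>0$ we have $B_a\ne0$ and
\[
\frac{b_n(a)}{(-16)^n}=\frac{A_a}{|\Gamma(-2a)|}\,n^{-1-2a}
-\frac{A_aB_a}{|\Gamma(-4a)|}\,n^{-1-4a}+o(n^{-1-4a}).
\]
In particular, \eqref{eq:Dunne} fails for these $a$.
\end{theorem}
\begin{proof}
For $a<1/6$ the expansion is \eqref{eq:large} with $4a<\sigma<a+1/2$. It remains to show that $\gamma\ne0$. We take $\phi=0$ and $\nu=1/4$, and work in the space $X=\varrho^{-1}\cH$. By Lemma \ref{lem:kernel}, $\cG$ is bounded on $X$.

\emph{Step 1: a growing solution.} The vectors $h_n$ in \eqref{eq:hn} tend to zero in $X$. By \eqref{eq:q} and dominated convergence, $\chi Q_0\chi h_n$ tends to $\chi e^{a\eta}\epsilon/(\pi s)$ in $X$. By \eqref{eq:Q}, $Qh_n$ therefore tends to
\begin{equation}\label{eq:psi}
\psi=\frac{\chi e^{a\eta}\epsilon}{\pi s}+\gamma\se+r.
\end{equation}
Since $(1-c\cG J)Qh_n=\cG h_n\to0$, we have $(1-c\cG J)\psi=0$.

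\emph{Step 2: a family of solutions which is even in $a$.} Conjugation by $\diag(1,s)$ turns $1-c\cG J$ into
\[
\Lambda_c=1-c\left(\tC\,\mathrm{Id}
+\tS\begin{pmatrix}c&1-c^2\\1&-c\end{pmatrix}\right)J,
\]
which is a polynomial in $c$. By Lemma \ref{lem:kernel}, it differs from $1-c\chi\kappa\chi J$ by a compact operator on $X$. On the weighted half-line the latter is a Wiener-Hopf operator with symbols $1\mp c/\cosh\pi(\xi+\iu/4)$. At $c=1$ these have no real zeros and tend to $1$ at infinity. By Krein's theorem \cite{Krein}, a Wiener-Hopf operator with an integrable kernel and such a symbol is Fredholm. So $\Lambda_c$ is Fredholm for complex $c$ near $1$.

Taking a Schur complement reduces the equation $\Lambda_c\psi_c=0$ near $c=1$ to a finite linear system with holomorphic coefficients. By Step 1, it has a nonzero solution for every real $c<1$ close to $1$. It therefore has a nonzero solution over the field of meromorphic germs at $c=1$. Clearing denominators, we get a holomorphic family $\psi_c\in\ker\Lambda_c$ which is not identically zero.

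\emph{Step 3: comparison.} Write $\chi\psi_c=(y_+,y_-)^{\mathsf T}$ and set $f_c^\pm=(1\mp c\kappa)y_\pm$ on the whole line. These functions are $O(e^{-|\eta|/2})$, locally uniformly in $c$. For $\eta\ge0$ this follows from $\Lambda_c\psi_c=0$ and Lemma \ref{lem:kernel}. For $\eta<0$ it follows from the decay of $\kappa$. Hence
\[
N(a)=\int_\R f^+_{\cos\pi a}(\eta)\,e^{a\eta}\,d\eta
\]
is holomorphic near $a=0$.

Now let $a>0$ be small. On $e^{\eta/4}L^2(\R)$, the inverse of $1+c\kappa$ is $1-c\,q_-*$. The inverse of $1-c\kappa$ on this space is
\[
1+c\left(q_+-\frac{e^{a\eta}}{\pi s}\right)*.
\]
Indeed, $(1-c\kappa)e^{a\eta}=0$, and the kernel in parentheses lies in $e^{\eta/4}L^1(\R)$ by \eqref{eq:q}. The equation $\Lambda_c\psi_c=0$ also shows that $(1-\chi)\psi_c\in\varrho\cH$. Using \eqref{eq:tail}, we obtain
\[
\diag(1,s)\,\psi_c\equiv\frac{c}{\pi s}
\bigl(N(a)e^{-a\eta}-N(-a)e^{a\eta}\bigr)\chi\epsilon\pmod{\varrho\cH}.
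\]
By \eqref{eq:psi}, the vector $\diag(1,s)\psi_c+cN(-a)\psi$ lies in $\cH$. It is annihilated by $1-c\cG J$, and $\|c\cG J\|<1$ on $\cH$, so it is zero. Since $\psi_c\ne0$ for small $a>0$, the function $N$ is not identically zero. Comparing the coefficients of $\se$, we also find
\[
N(a)=-\pi s\,\gamma\,N(-a).
\]
The zeros of $N$ are isolated, so $N(a)\ne0$ for all sufficiently small $a>0$. Therefore $\gamma\ne0$ for these $a$.
\end{proof}

\subsection{Questions and Examples}
We have no closed formula for $A_a$ or $B_a$, and the range of $a$ in Theorem \ref{thm:second} is not effective. In particular, that theorem says nothing about the error term at $a=1/4$ or $a=1/3$.

\begin{question}
For which $a$ does \eqref{eq:Dunne} hold with the stated error term? At $a=1/4$ the term $x^{4a}$ is regular, so it gives no obstruction.
\end{question}

\begin{question}
Do the inequalities of Corollary \ref{cor:Hankel} hold for all $n\ge0$ and all $0<a<1/2$? Theorem \ref{thm:sign} is the case $k=0$, $l=1$.
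\end{question}

\begin{example}
For the cusp and hexagon anomalous dimensions, Corollary \ref{cor:large} gives, for every $\varepsilon>0$,
\begin{align*}
b_n(1/4)&=\frac{A_{1/4}}{2\sqrt\pi}\,(-16)^n\,n^{-3/2}
\bigl(1+O(n^{-1/4+\varepsilon})\bigr),\\
b_n(1/3)&=\frac{2A_{1/3}}{3\,\Gamma(1/3)}\,(-16)^n\,n^{-5/3}
\bigl(1+O(n^{-1/6+\varepsilon})\bigr).
\end{align*}
\end{example}

\begin{example}
For every $0<a<1/2$ the perturbative series converges absolutely on the closed disc $|g|\le1/4$. By Theorems \ref{thm:sign} and \ref{thm:sing} and Proposition \ref{prop:norm},
\[
\sum_{n\ge0}\frac{|b_n(a)|}{16^n}=F_a\le\frac1{1-\cos\pi a}.
\]
At the excluded value $a=0$ one has $\Gamma_0=(2/\pi^2)\log\cosh(2\pi g)$ (see \cite{BDP,Dunne}), which is unbounded as $g^2\to-1/16$. So the constant $2$ in Lemma \ref{lem:AP} cannot be increased.
\end{example}

\end{document}
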